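# Hypothesis Testing for Adversarial Channels: A Short Proof via Pairwise Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** A detector must decide which of two arbitrarily varying channels connects it to a transmitter. Modak, Sangwan, Bakshi, Dey and Prabhakaran characterized when a privately randomized transmitter attains a positive Chernoff-Stein exponent, and gave an explicit lower bound on that exponent. We give a short proof of their theorem, with better constants. The proof treats a competing codeword as part of the adversary's state, which reduces the problem to two tests between convex sets of distributions. The only result it quotes is Hoeffding's inequality. We also derive the exponents for shared randomness and for a deterministic transmitter directly, with unconditional strong converses.

## I. Introduction

We consider a binary hypothesis test in which each hypothesis is an arbitrarily varying channel (AVC) [2]. A transmitter that does not know the hypothesis supplies the inputs. An adversary that knows the hypothesis and the scheme, but not the transmitter's random choices, supplies the states. The detector has to keep the type-I error below a fixed $\epsilon$, and we ask how fast the type-II error can then decay.

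For two i.i.d. sources, the exponent is their relative entropy [3]. For two convex sets of sources, it is the smallest relative entropy between the sets. This is due to Fu and Shen [4], and to Brandão, Harrow, Lee and Peres [5] for an adversary that sees past samples. For two known channels, Hayashi [6] showed that repeating the best input letter is optimal, even with feedback. Bergh, Datta and Salzmann [7] treated composite channel hypotheses, and Fang et al. [8] study quantum versions with a jammer.

The problem for two AVCs was studied by Modak et al. [1] in three settings. They identified the exponent under shared randomness and for a deterministic transmitter, with strong converses that assume a certain interchange of limits. The difficult setting is private randomness, where the detector does not know the input. Chaudhuri et al. [9] had found the condition for both errors to vanish in this setting: the convex hulls of the two channel sets must be disjoint, and the pair must not be *trans-symmetrizable*. Theorem 5 of [1] shows that the exponent is then at least

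$$
\min\left\{\frac{\zeta_1^2}{5|\mathcal X|^2},\ \frac{\zeta_2^2}{11|\mathcal X|^4}\right\}\ \text{bits},\tag{1}
$$

where $\mathcal X$ is the input alphabet and $\zeta_1,\zeta_2$ are the margins by which the two conditions hold.

The proofs in [1], [9] adapt the method-of-types argument of Csiszár and Narayan [10]. In [1, Appendix F], the detector searches over state sequences and checks information inequalities for joint types of five variables. The analysis needs a disambiguation lemma, three codebook counting estimates, four error events under each hypothesis, and a case analysis of the resulting exponents.

Our detector fills in a binary matrix indexed by pairs of codewords and looks for a row of ones. Under the null hypothesis, the *row* of the transmitted word is likely to be all ones. Under the alternative, its *column* is likely to be all zeros, and this rules out a row of ones. Each entry is the outcome of a test between two convex sets of distributions.

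Two ingredients are borrowed. Comparing a codeword with each competitor is the idea behind the decoder of [10]. Our codebook lemma uses the exponential-moment argument from the appendix of [10], which goes back to Ahlswede's elimination technique [11]. The simplification comes from the reduction to tests between convex sets, and from applying that argument directly to the error probabilities of these tests.

The contributions are as follows.

- We prove [1, Theorem 5] in full, with the constants $5$ and $11$ in (1) improved to $2$ and $4$ and the bound measured in nats (Theorem 3, Section V). Section V can be read directly after Section II.
- We prove the other fixed-length theorems, [1, Theorems 1–4], without the assumption on limits (Theorems 1 and 2, Sections III and IV). These proofs are short arrangements of standard arguments in the spirit of [5], [6].

We do not determine the exact exponent under private randomness, and we do not revisit the sequential results of [1].

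## II. Problem Setup

The alphabets $\mathcal X,\mathcal Y,\mathcal S,\bar{\mathcal S}$ are finite, and $K=|\mathcal X|$. The hypotheses are

$$
H_0:\ \mathcal W=\{W(\cdot|\cdot,s):s\in\mathcal S\},\qquad H_1:\ \overline{\mathcal W}=\{\overline W(\cdot|\cdot,\bar s):\bar s\in\bar{\mathcal S}\}.
$$

Bold letters denote words of length $n$. Under $H_0$, the input $\mathbf x$ and states $\mathbf s$ produce the output law $W^n(\mathbf y|\mathbf x,\mathbf s)=\prod_t W(y_t|x_t,s_t)$, and likewise under $H_1$. The adversary draws the state sequence from any distribution, independently of the input. There are three settings.

- *Shared randomness.* The input $\mathbf X$ has any distribution, and the detector sees $(\mathbf X,\mathbf Y)$.
- *Deterministic.* The input is a fixed word, and the detector sees $\mathbf Y$.
- *Private randomness.* The input has any distribution, and the detector sees only $\mathbf Y$.

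The detector may randomize. The type-I error $\alpha_n$ is the probability of rejecting $H_0$ under $H_0$, and the type-II error $\beta_n$ is the probability of accepting $H_0$ under $H_1$. Each is maximized over the adversary's strategies. By linearity, the maxima are attained at fixed state sequences.

For $\epsilon\in(0,1)$, let $\beta_n^\epsilon$ be the infimum of $\beta_n$ over schemes with $\alpha_n\le\epsilon$. The Chernoff-Stein exponent is $\liminf_n-\frac1n\log\beta_n^\epsilon$. In the three settings we write it as $\mathcal E^\epsilon_{\rm sh}$, $\mathcal E^\epsilon_{\rm det}$ and $\mathcal E^\epsilon_{\rm pvt}$.

Logarithms are natural unless a base is shown. The letters $U$ and $\overline U$, with or without superscripts, always denote members of $\mathrm{conv}(\mathcal W)$ and $\mathrm{conv}(\overline{\mathcal W})$ respectively. The adversary can realize any such channel at any time by randomizing the state. We write $U_x=U(\cdot|x)$ and $D(U\|\overline U|P)=\sum_xP(x)D(U_x\|\overline U_x)$. The total variation distance is

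$$
\|p-q\|=\max_F\,\big(p(F)-q(F)\big)=\max_{0\le\psi\le1}\,(\mathbb E_p\psi-\mathbb E_q\psi).
$$

The Appendix states the standard tools we use.

## III. Shared Randomness

Let

$$
D^*_{\rm sh}=\sup_P\min_{U,\overline U}D(U\|\overline U|P).
$$

**Theorem 1.** *For every $\epsilon\in(0,1)$, $\mathcal E^\epsilon_{\rm sh}=D^*_{\rm sh}$. The exponent is positive if and only if $\mathrm{conv}(\mathcal W)\cap\mathrm{conv}(\overline{\mathcal W})=\emptyset$.*

*Proof. Achievability.* Fix $P$ and a real number $r<\min_{U,\overline U}D(U\|\overline U|P)$. Maximizing term by term over $f:\mathcal X\times\mathcal Y\to\mathbb R$ gives the familiar variational formula

$$
D(U\|\overline U|P)=\sup_f\left(\mathbb E_{P\times U}f-\mathbb E_{P\times\overline U}\,e^f+1\right).
$$

The bracket is continuous, affine in $(U,\overline U)$ and concave in $f$. By the minimax theorem, a single $f$ makes it exceed $r$ for all pairs. Put $c=\max_{\overline U}\mathbb E_{P\times\overline U}\,e^f$. Since $\log c\le c-1$, the function $g=f-\log c$ satisfies

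$$
\min_U\mathbb E_{P\times U}\,g>r,\qquad \max_{\overline U}\mathbb E_{P\times\overline U}\,e^g=1.
$$

Send i.i.d. inputs with law $P$, and accept $H_0$ when $\sum_tg(X_t,Y_t)\ge nr$. Given the past and the current state, $(X_t,Y_t)$ has a law of the form $P\times U$ under $H_0$ and $P\times\overline U$ under $H_1$. Hence $\alpha_n\to0$ by Chebyshev's inequality, and $\beta_n\le e^{-nr}$ by Markov's inequality applied to $e^{\sum_tg(X_t,Y_t)}$.

*Converse.* Assume $D^*_{\rm sh}<\infty$. Apply the minimax theorem to $\arctan D(U\|\overline U|P)$, with $P$ ranging over distributions of full support and $\arctan\infty=\pi/2$. This function is lower semicontinuous and quasi-convex in $(U,\overline U)$, and continuous and quasi-concave in $P$. We obtain a pair with

$$
\max_xD(U_x\|\overline U_x)\le D^*_{\rm sh}.
$$

Let the adversary realize this pair at every time, and let $Q,\overline Q$ be the resulting laws of $(\mathbf X,\mathbf Y)$. On the support of $Q$ we have $\overline Q=e^{-L}Q$, where

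$$
L=\sum_t\log\frac{U(Y_t|X_t)}{\overline U(Y_t|X_t)}.
$$

Under $Q$ the summands are bounded, and the $t$-th has mean at most $D^*_{\rm sh}$ given $(X^t,Y^{t-1})$. For $r>D^*_{\rm sh}$, Chebyshev's inequality therefore gives $Q(L>nr)=o(1)$, uniformly over transmitters. Every scheme with $\alpha_n\le\epsilon$ then satisfies

$$
\beta_n\ge e^{-nr}\,Q(\text{accept }H_0,\ L\le nr)\ge e^{-nr}(1-\epsilon-o(1)).\tag{2}
$$

*Positivity.* A channel common to the two hulls gives $D^*_{\rm sh}=0$. If the hulls are disjoint and $P$ is uniform, then $D(U\|\overline U|P)$ is positive and lower semicontinuous on a compact set, so its minimum is positive. ∎

## IV. Deterministic Transmitter

Let

$$
D^*_{\rm det}=\max_x\min_{U,\overline U}D(U_x\|\overline U_x).
$$

**Theorem 2.** *For every $\epsilon\in(0,1)$, $\mathcal E^\epsilon_{\rm det}=D^*_{\rm det}$. The exponent is positive if and only if, for some $x$, the convex hulls of $\{W(\cdot|x,s)\}_s$ and $\{\overline W(\cdot|x,\bar s)\}_{\bar s}$ are disjoint.*

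*Proof.* For achievability, use the scheme of Theorem 1 with $P$ a point mass. For the converse, assume $D^*_{\rm det}<\infty$. The adversary knows $x_t$, so at time $t$ it can realize a pair minimizing $D(U_{x_t}\|\overline U_{x_t})$. Each summand of the log-likelihood ratio is then bounded and has mean at most $D^*_{\rm det}$ under $H_0$. Thus (2) holds for every $r>D^*_{\rm det}$. The positivity statement follows because the minima defining $D^*_{\rm det}$ are attained. ∎

## V. Private Randomness

When the detector does not know the input, the adversary can imitate a second transmitter.

**Definition 1** ([9]). The pair $(\mathcal W,\overline{\mathcal W})$ is *trans-symmetrizable* if there are families $(U^{x'})_{x'\in\mathcal X}$ and $(\overline U^{x})_{x\in\mathcal X}$ such that $U^{x'}(y|x)=\overline U^{x}(y|x')$ for all $x,x',y$.

Define the two margins

$$
\zeta_1=\min_{U,\overline U}\ \max_{x,y}\big|U(y|x)-\overline U(y|x)\big|,\qquad
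\zeta_2=\min_{(U^{x'}),(\overline U^{x})}\ \max_{x,x',y}\big|U^{x'}(y|x)-\overline U^{x}(y|x')\big|.
$$

Both lie in $[0,1]$. By compactness, $\zeta_1=0$ exactly when the convex hulls meet, and $\zeta_2=0$ exactly when the pair is trans-symmetrizable. In [1], the symbols $\zeta_1,\zeta_2$ stand for any positive constants below these minima, so the following theorem implies (1).

**Theorem 3.** *Let $\epsilon\in(0,1)$. If $\mathrm{conv}(\mathcal W)\cap\mathrm{conv}(\overline{\mathcal W})\ne\emptyset$ or $(\mathcal W,\overline{\mathcal W})$ is trans-symmetrizable, then $\mathcal E^\epsilon_{\rm pvt}=0$. Otherwise,*

$$
\mathcal E^\epsilon_{\rm pvt}\ge\max\{R^*,\ \mathcal E^\epsilon_{\rm det}\},\qquad\text{where }R^*=\min\left\{\frac{\zeta_1^2}{2K^2},\ \frac{\zeta_2^2}{4K^4}\right\}.
$$

*Moreover, for each $R\in(0,R^*)$ there are schemes for which both errors are $O(ne^{-nR})$.*

**Corollary 1.** *$\mathcal E^\epsilon_{\rm pvt}>0$ if and only if the convex hulls are disjoint and the pair is not trans-symmetrizable.*

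The proof uses three lemmas. The first is the standard test between two separated convex sets.

**Lemma 1.** *Let $\mathcal P,\mathcal Q$ be convex sets of distributions on a finite set $\mathcal Z$, with $\|p-q\|\ge d>0$ for all $p\in\mathcal P$, $q\in\mathcal Q$. There is a set $T\subseteq\mathcal Z^n$ with the following property. For independent $Z_1,\dots,Z_n$ and $\gamma=2^{|\mathcal Z|}e^{-nd^2/2}$,*

- *$\Pr(\mathbf Z\notin T)\le\gamma$ if every $Z_t$ has its law in $\mathcal P$;*
- *$\Pr(\mathbf Z\in T)\le\gamma$ if every $Z_t$ has its law in $\mathcal Q$.*

*Proof.* Let $T$ consist of the words whose empirical distribution is at distance less than $d/2$ from some member of $\mathcal P$. Let $\hat p$ be the empirical distribution of $\mathbf Z$. By convexity, $\mathbb E\hat p$ lies in $\mathcal P$ in the first case and in $\mathcal Q$ in the second. In both cases the event in question forces $\|\hat p-\mathbb E\hat p\|\ge d/2$, that is, $\hat p(F)-\mathbb E\hat p(F)\ge d/2$ for some $F\subseteq\mathcal Z$. Apply Hoeffding's inequality to each $F$ and add. ∎

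We apply this to two pairs of sets. On $\mathcal X\times\mathcal Y$, let

$$
\mathcal P_1=\left\{\tfrac1K\,U(y|x)\right\},\qquad \mathcal Q_1=\left\{\tfrac1K\,\overline U(y|x)\right\}.
$$

On $\mathcal X\times\mathcal X\times\mathcal Y$, with coordinates $(x,x',y)$, let

$$
\mathcal P_2=\left\{\tfrac1K\,\lambda(x')\,U^{x'}(y|x)\right\},\qquad \mathcal Q_2=\left\{\tfrac1K\,\bar\lambda(x)\,\overline U^{x}(y|x')\right\}.
$$

Here $\lambda,\bar\lambda$ range over distributions on $\mathcal X$, and the channels range over their hulls. The set $\mathcal P_2$ describes a uniform input $x$, with the adversary choosing the competing letter $x'$ together with the state. It is the convex hull of the laws $\frac1K\mathbf 1\{x'=b\}W(y|x,s)$, $b\in\mathcal X$, $s\in\mathcal S$. In $\mathcal Q_2$ the roles of $x$ and $x'$ are exchanged. All four sets are convex.

**Lemma 2.** *The distance between $\mathcal P_1$ and $\mathcal Q_1$ is at least $\zeta_1/K$. The distance between $\mathcal P_2$ and $\mathcal Q_2$ is at least $\zeta_2/K^2$.*

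*Proof.* For the first claim, compare the two distributions at a single point $(x,y)$.

For the second, take $p\in\mathcal P_2$ and $q\in\mathcal Q_2$, written as above. Choose $a,b,c$ with $|U^b(c|a)-\overline U^a(c|b)|\ge\zeta_2$. By the symmetry between the hypotheses, we may assume $\lambda(b)\ge\bar\lambda(a)$. Let $E$ be $\{c\}$ or its complement, chosen so that $U^b(E|a)-\overline U^a(E|b)\ge\zeta_2$. The disjoint events $F=\{x=a,\ x'=b,\ y\in E\}$ and $G=\{x'\ne b\}$ satisfy

$$
p(F)-q(F)\ge\frac{\zeta_2}{K}\,\lambda(b),\qquad p(G)-q(G)=\frac1K-\lambda(b).
$$

Hence $\psi=\mathbf 1_F+\frac{\zeta_2}{K}\mathbf 1_G$ takes values in $[0,1]$, and $\mathbb E_p\psi-\mathbb E_q\psi\ge\zeta_2/K^2$. ∎

The last lemma selects one codebook that works against every state sequence.

**Lemma 3.** *Let $\mathbf X$ be uniform on $\mathcal X^n$, and let $N$ be a positive integer. For each $\sigma$ in a set of size $m$, let $u_\sigma,v_\sigma$ be nonnegative functions with*

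$$
\mathbb E\,u_\sigma(\mathbf X)\le\frac1N,\qquad \mathbb E\,v_\sigma(\mathbf X,\mathbf x')\le\frac1{N^2}\quad\text{for all }\mathbf x'\in\mathcal X^n.
$$

*Then there are words $\mathbf x_1,\dots,\mathbf x_N$, not necessarily distinct, such that for every $\sigma$,*

$$
\sum_{i=1}^N\min\Big\{1,\ u_\sigma(\mathbf x_i)+\sum_{j\ne i}v_\sigma(\mathbf x_i,\mathbf x_j)\Big\}\le2\log_2(16m).\tag{3}
$$

*Proof.* Draw $\mathbf X_1,\dots,\mathbf X_N$ independently and uniformly. The $i$-th term of (3) is at most $A_{\sigma,i}+B_{\sigma,i}$, where

$$
A_{\sigma,i}=\min\Big\{1,\ u_\sigma(\mathbf X_i)+\sum_{j<i}v_\sigma(\mathbf X_i,\mathbf X_j)\Big\},\qquad B_{\sigma,i}=\min\Big\{1,\ \sum_{j>i}v_\sigma(\mathbf X_i,\mathbf X_j)\Big\}.
$$

Given $\mathbf X_1,\dots,\mathbf X_{i-1}$, the mean of $A_{\sigma,i}$ is at most $2/N$. Since $2^z\le1+z$ on $[0,1]$, successive conditioning gives

$$
\mathbb E\,2^{\sum_iA_{\sigma,i}}\le(1+2/N)^N<8.
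$$

Revealing the words in reverse order gives the same bound for $B$. So some realization satisfies

$$
\sum_\sigma\big(2^{\sum_iA_{\sigma,i}}+2^{\sum_iB_{\sigma,i}}\big)\le16m.
$$

In this realization, each of the $2m$ exponents is at most $\log_2(16m)$. ∎

*Proof of Theorem 3. Converse.* We use the attacks of [1], [9]. If the hulls meet, the adversary realizes a common channel under both hypotheses.

If the pair is trans-symmetrizable, let $\mu$ be the law of the input. The adversary draws an independent word $\tilde{\mathbf X}\sim\mu$. At time $t$ it realizes $U^{\tilde X_t}$ under $H_0$ and $\overline U^{\tilde X_t}$ under $H_1$. The two output laws are

$$
\sum_{\mathbf x,\mathbf x'}\mu(\mathbf x)\mu(\mathbf x')\prod_tU^{x'_t}(y_t|x_t)\quad\text{and}\quad\sum_{\mathbf x,\mathbf x'}\mu(\mathbf x)\mu(\mathbf x')\prod_t\overline U^{x_t}(y_t|x'_t),
$$

and they are equal by Definition 1.

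In both cases the output has the same law under the two hypotheses. Hence $\beta_n^\epsilon\ge1-\epsilon$, and the exponent is zero.

*Achievability.* Deterministic schemes are allowed, so $\mathcal E^\epsilon_{\rm pvt}\ge\mathcal E^\epsilon_{\rm det}$. Now fix $R\in(0,R^*)$ and put $N=\lceil e^{nR}\rceil$. Let $T_1$ and $T_2$ be the sets given by Lemma 1 for $(\mathcal P_1,\mathcal Q_1)$ and $(\mathcal P_2,\mathcal Q_2)$, with the distances from Lemma 2. For large $n$, their error bounds satisfy

$$
2^{K|\mathcal Y|}e^{-n\zeta_1^2/(2K^2)}\le\frac1N,\qquad 2^{K^2|\mathcal Y|}e^{-n\zeta_2^2/(2K^4)}\le\frac1{N^2}.\tag{4}
$$

The transmitter picks $i$ uniformly from $\{1,\dots,N\}$ and sends $\mathbf x_i$, from a codebook chosen below. On receiving $\mathbf y$, the detector forms the $N\times N$ matrix

$$
M_{ii}=\mathbf 1\{(\mathbf x_i,\mathbf y)\in T_1\},\qquad M_{ij}=\mathbf 1\{(\mathbf x_i,\mathbf x_j,\mathbf y)\in T_2\}\quad(i\ne j).
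$$

**It accepts $H_0$ if and only if some row of $M$ consists entirely of ones.**

Suppose $\mathbf x_i$ is sent. An error under $H_0$ requires a zero in row $i$. An error under $H_1$ requires a one in column $i$. Accordingly, for state sequences $\mathbf s$ under $H_0$ and $\bar{\mathbf s}$ under $H_1$, define

$$
\begin{aligned}
u_{\mathbf s}(\mathbf x)&=W^n\big(\{\mathbf y:(\mathbf x,\mathbf y)\notin T_1\}\,\big|\,\mathbf x,\mathbf s\big),&
v_{\mathbf s}(\mathbf x,\mathbf x')&=W^n\big(\{\mathbf y:(\mathbf x,\mathbf x',\mathbf y)\notin T_2\}\,\big|\,\mathbf x,\mathbf s\big),\\
u_{\bar{\mathbf s}}(\mathbf x)&=\overline W^n\big(\{\mathbf y:(\mathbf x,\mathbf y)\in T_1\}\,\big|\,\mathbf x,\bar{\mathbf s}\big),&
v_{\bar{\mathbf s}}(\mathbf x,\mathbf x')&=\overline W^n\big(\{\mathbf y:(\mathbf x',\mathbf x,\mathbf y)\in T_2\}\,\big|\,\mathbf x,\bar{\mathbf s}\big).
\end{aligned}
$$

Let $\sigma$ range over these $m=|\mathcal S|^n+|\bar{\mathcal S}|^n$ state sequences. By the union bound, the error probability against $\sigma$ is at most $1/N$ times the left side of (3).

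It remains to check the hypotheses of Lemma 3. Fix $\sigma$ and $\mathbf x'$, and send a uniform word $\mathbf X$. The pairs $(X_t,Y_t)$ are then independent.

- Under $H_0$, the law of $(X_t,Y_t)$ lies in $\mathcal P_1$, and the law of $(X_t,x'_t,Y_t)$ lies in $\mathcal P_2$.
- Under $H_1$, the law of $(X_t,Y_t)$ lies in $\mathcal Q_1$, and the law of $(x'_t,X_t,Y_t)$ lies in $\mathcal Q_2$.

Lemma 1 and (4) therefore give $\mathbb E\,u_\sigma(\mathbf X)\le1/N$ and $\mathbb E\,v_\sigma(\mathbf X,\mathbf x')\le1/N^2$. With the codebook from Lemma 3,

$$
\max\{\alpha_n,\beta_n\}\le\frac{2\log_2\!\big(16(|\mathcal S|^n+|\bar{\mathcal S}|^n)\big)}{N}=O(ne^{-nR}).
$$

In particular, $\alpha_n\le\epsilon$ for large $n$, and so $\mathcal E^\epsilon_{\rm pvt}\ge R$. Letting $R\uparrow R^*$ completes the proof. ∎

## VI. On the Role of Adaptivity

*1) Shared randomness.* The proof of Theorem 1 uses only conditional laws given the past. Its achievability part thus holds when the adversary sees past inputs and outputs, and its converse holds when the transmitter sees past outputs.

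*2) Deterministic schemes.* Achievability again holds against an adaptive adversary. The converse also holds when both parties see past outputs, since the adversary can then compute $x_t$ before choosing the state.

*3) Private randomness.* The lower bound in Theorem 3, like that in [1, Theorem 5], concerns an adversary without feedback. We use this when we apply Lemma 3 to fixed state sequences.

## Appendix: Preliminaries

**Hoeffding's inequality** [12]. If $V_1,\dots,V_n$ are independent with values in $[0,1]$, then for $\delta>0$,

$$
\Pr\Big(\sum_t(V_t-\mathbb EV_t)\ge n\delta\Big)\le e^{-2n\delta^2}.
$$

The remaining two tools are needed only for Theorems 1 and 2.

**Chebyshev's inequality.** If $(V_t)$ is adapted to a filtration $(\mathcal F_t)$ and $|V_t|\le B$, then the differences $V_t-\mathbb E[V_t|\mathcal F_{t-1}]$ are orthogonal. Hence, for $\delta>0$,

$$
\Pr\Big(\Big|\sum_t\big(V_t-\mathbb E[V_t|\mathcal F_{t-1}]\big)\Big|\ge n\delta\Big)\le\frac{B^2}{n\delta^2}.
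$$

**Minimax theorem** (Sion [13]). Let $A,B$ be nonempty convex subsets of Euclidean spaces, with $A$ compact. Suppose $h:A\times B\to\mathbb R$ is lower semicontinuous and quasi-convex in its first argument, and upper semicontinuous and quasi-concave in its second. Then $\min_A\sup_Bh=\sup_B\min_Ah$.
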